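\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\Trel}{T_{\mathrm{relax}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the phase transition for the\\ Glauber dynamics on colorings of regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Tetali, Vera, Vigoda and Yang. With $k=Cb/\ln b$ colors, the Glauber dynamics on the complete $b$-ary tree with $n$ vertices has mixing and relaxation times $n^{\max\{1,1/C\}+o_b(1)}$. The original upper bounds rest on several coupling arguments for the star graph. We replace all of them by an estimate of one eigenvalue, which follows from the symmetry of the colors and Jensen's inequality and is valid for every $k\ge3$. The error terms of the theorem are recovered in full. For $C\ge1$, an explicit eigenfunction improves the lower bound on the mixing time to $\Omega(n\ln n)$ with a universal constant.
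\end{abstract}

\section{Introduction}

Colorings of trees are a basic test case for the idea that a local Markov chain slows down when distant spins begin to carry information about one another. In a random $k$-coloring of a deep $b$-ary tree, the leaves stop carrying information about the root once $k$ passes the \emph{reconstruction threshold} $(1+o_b(1))b/\ln b$ \cite{MP,Sly,BVVW}. Tetali, Vera, Vigoda and Yang~\cite{TVVY} showed that the exponent of the mixing time of the Glauber dynamics changes behavior at the same point, to first order. This paper gives a simpler proof of their theorem.

Let $T$ be the complete tree with branching factor $b\ge2$, height $H\ge1$ and root $r$. Its number of vertices $n$ satisfies
\begin{equation}\label{eq:n}
(1-1/b)\,n\le b^H\le n.
\end{equation}
Let $k\ge3$, and let $\pi$ be the uniform distribution on the proper colorings of $T$ with colors in $[k]=\{1,\dots,k\}$. One step of the heat-bath \emph{Glauber dynamics} picks a uniformly random vertex and gives it a uniformly random color among those absent from its neighbors. Its mixing time $\Tmix$ and relaxation time $\Trel$ are defined in Section~\ref{sec:prelim}.

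Berger et al.~\cite{BKMP} proved that the mixing time is polynomial in $n$ for fixed $b$ and $k$. The exponent was found up to a constant factor by Goldberg, Jerrum and Karpinski~\cite{GJK} (lower bound) and by Lucier, Molloy and Peres~\cite{LM,LMP} (upper bound), and then asymptotically in~\cite{TVVY}. Later, Sly and Zhang~\cite{SZ} used a longer argument to obtain the optimal order $n\ln n$ for fixed large $k$ and $b$ in the known nonreconstruction regime. The work closest to ours in method is that of Chen~\cite{Chen}. He gives a one-page proof of the bound $n^{O(1+b/(k\ln b))}$ by recursively splitting the variance between the root and its subtrees. That bound does not determine the constant in the exponent, and so does not locate the transition.

We prove the main theorem of~\cite{TVVY} in the following form.

\begin{theorem}\label{thm:main}
Fix $C>0$ and let $b$ be sufficiently large in terms of $C$. Let $k$ be an integer with $|k-Cb/\ln b|\le1$, and put $\eps=\ln\ln b/\ln b$. The following bounds hold for every height $H\ge1$, with universal implied constants.
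\begin{enumerate}
\item[(1)] If $C\ge1$, then
\[
\Omega(n\ln n)\le\Tmix\le O(n^{1+3\eps}\ln n),\qquad n\le\Trel\le n^{1+2\eps}.
\]
\item[(2)] If $C<1$, then
\[
\Omega(n^{1/C-\delta})\le\Tmix\le O(n^{1/C+3\eps}\ln n),\qquad
\Omega(n^{1/C-\delta})\le\Trel\le n^{1/C+2\eps},
\]
where $\delta=b^{1-1/C}/C$ if $1/2<C<1$, and $\delta=0$ if $C\le1/2$.
\end{enumerate}
\end{theorem}

\begin{remark}
In~\cite{TVVY} the lower bound on $\Tmix$ in part (1) is $\Omega(n\ln n/(b\operatorname{poly}(\log b)))$. It is quoted from Hayes and Sinclair~\cite{HS}, with the suggestion that the factor $b$ can be removed. Part (1) confirms this and also removes the polylogarithmic factor.
\end{remark}

Theorem~\ref{thm:main} follows from explicit bounds in terms of $b$ and $k$. Throughout the paper,
\[
q=k-1,\qquad p=\Bigl(1-\frac1q\Bigr)^{b},\qquad K=2+\frac{4}{qp},\qquad \alpha=4+2\ln k.
\]
Thus $p$ is the probability that the children of a vertex all avoid a specified color, other than the color of that vertex.

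\begin{theorem}\label{thm:general}
For all $b\ge2$, $k\ge3$ and $H\ge1$:
\begin{enumerate}
\item[(a)] $\Trel\le nK^H$.
\item[(b)] $\Tmix\le\lceil 2\alpha\, nK^H\ln(15n\ln k)\rceil$.
\item[(c)] $\Trel\ge n$ and $\Tmix\ge(n-1)\ln(\sqrt n/24)$.
\item[(d)] If $k\le b$ and $bp\le1/6$, then $\Trel\ge\frac13\theta^{-H}$, where $\theta=(1-1/q)^{b-1}e^{4bp}$.
\end{enumerate}
\end{theorem}

The only results we use without proof are the textbook facts listed in Section~\ref{sec:prelim}.

\section{Proof overview}

\subsection{Upper bounds}

The proof in~\cite{TVVY} first reduces the problem to the star graph by a block dynamics theorem from~\cite{BKMP,LM}. It treats $C\le1$ by a three-stage coupling, with a separate first stage for $C=1$, and treats $C>1$ by a weighted coupling with the stationary distribution. A log-Sobolev estimate, together with a comparison of spectral gaps at different heights, then gives the mixing time.

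We split the variance at the root, as in~\cite{MSW,Chen}. The loss per level is determined by the maximal correlation between the color of the root and the rest of the coloring. This is a classical property of two-component Gibbs samplers; see~\cite{LWK,Qin}. The point of our proof is that this correlation is easy to compute. Given the color of the root, resample everything else, and then resample the root. By symmetry, the resulting chain on colors moves to each other color with the same probability, so it has just one nontrivial eigenvalue. That eigenvalue is the squared correlation, and Jensen's inequality bounds it by $2/(2+qp)$.

The loss per level is therefore $O(1+1/(qp))$. For comparison, the argument in~\cite{Chen} fixes two root colors and couples the children with probability $p$. Counting all the colors to which the root can move gains a factor of order $k$ per level, which is the factor needed for the sharp exponent. Spectral estimates on stars have also been used recently in other settings~\cite{GZ,CL}.

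To pass to the mixing time we follow Martinelli, Sinclair and Weitz~\cite{MSW}, as does~\cite{TVVY}, and compare entropy with variance at the root. Our variance bound is an explicit geometric sequence, so no comparison of spectral gaps is needed.

\subsection{Lower bounds}

Sibling leaves have the same neighborhood, so the difference of their color indicators is an eigenfunction. Wilson's method~\cite{Wilson} turns this into part (c) of Theorem~\ref{thm:general}. Part (d) is the frozen-root argument of~\cite{GJK}, as sharpened in~\cite{TVVY}. We claim no new idea there; we only arrange the argument so that one estimate covers all cases.

\subsection{Deducing Theorem~\ref{thm:main} from Theorem~\ref{thm:general}}

Put $\kappa=Cb/\ln b$ and $\beta=\max\{1,1/C\}$, and let $b$ be large in terms of $C$. Since $\kappa-2\le q\le\kappa$ and $b/\kappa^2\to0$, we have $p\le b^{-1/C}$ and $p=(1+o(1))b^{-1/C}$. Hence
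\[
K=2+\bigl(4/C+o(1)\bigr)b^{1/C-1}\ln b\le b^{\beta-1}\ln^2b=b^{\beta-1+2\eps}.
\]
By \eqref{eq:n}, $nK^H\le n^{\beta+2\eps}$. Also $k\le b\le n$, so $\alpha=O(\ln b)=O(n^\eps)$ and $\ln(15n\ln k)=O(\ln n)$. Parts (a) and (b) now give all the upper bounds, and part (c) gives the lower bounds for $C\ge1$.

Let $C<1$. Then $bp\le b^{1-1/C}\le1/6$, so part (d) applies. From $-\ln(1-x)\ge x+x^2/2$ and $q\le\kappa$ we get
\[
-(b-1)\ln\Bigl(1-\frac1q\Bigr)\ge\frac b\kappa+\Bigl(\frac{b-1}{2\kappa^2}-\frac1\kappa\Bigr)\ge\frac{\ln b}{C}+\frac4b,
\]
because the term in parentheses is asymptotic to $\ln^2b/(2C^2b)$. Therefore
\[
\theta\le b^{-1/C}\exp\bigl(4b^{1-1/C}-4/b\bigr)\le b^{-1/C+\delta}.
\]
The last step uses $b^{1-1/C}\le1/b$ if $C\le1/2$, and $4\le(\ln b)/C$ otherwise. By \eqref{eq:n},
\[
\Trel\ge\tfrac13(1-1/b)^{1/C}\,n^{1/C-\delta}\ge\tfrac16\, n^{1/C-\delta}.
\]
Finally, $\Tmix\ge\Trel-1\ge\Trel/2$, by \eqref{eq:relmix} below and part (c). \qed

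\section{Technical preliminaries}\label{sec:prelim}

For $f\ge0$ let $\Ent f=\E[f\ln f]-\E f\ln\E f$. We write $\E_v$, $\Var_v$ and $\Ent_v$ for expectation, variance and entropy conditional on the colors of all vertices other than $v$. The transition matrix of the dynamics is $P=\frac1n\sum_v\E_v$. It is an average of orthogonal projections in $L^2(\pi)$, so its eigenvalues $1=\lambda_1\ge\lambda_2\ge\cdots$ are nonnegative.

The relaxation time is $\Trel=1/(1-\lambda_2)$. The mixing time $\Tmix$ is the least $t$ such that $\|P^t(\sigma,\cdot)-\pi\|_{\mathrm{TV}}\le1/(2e)$ for every coloring $\sigma$. The Dirichlet form is
\[
\mathcal D(f)=\frac12\sum_{\sigma,\sigma'}\pi(\sigma)P(\sigma,\sigma')\bigl(f(\sigma)-f(\sigma')\bigr)^2=\frac1n\sum_v\E\Var_vf.
\]
We use two standard relations \cite[Chapters 12 and 13]{LPW}:
\begin{equation}\label{eq:relmix}
\Trel=\sup_{f\text{ nonconstant}}\frac{\Var f}{\mathcal D(f)},\qquad \Tmix\ge\Trel-1.
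\end{equation}
We also use three standard facts about entropy and variance.
\begin{itemize}
\item \emph{Chain rule.} For any random variable $Z$, $\Ent f=\E\Ent(f\mid Z)+\Ent(\E[f\mid Z])$.
\item \emph{Pinsker's inequality.} If $\nu$ has density $f$ with respect to $\pi$, then $2\|\nu-\pi\|_{\mathrm{TV}}^2\le\Ent f$.
\item \emph{Tensorization} \cite[Chapter 5]{Ledoux}. Let $\Phi$ be $\Var$ or $\Ent$. Under a product measure, $\Phi f\le\sum_i\E\Phi_if$, where $\Phi_i$ is conditional on all coordinates except the $i$th.
\end{itemize}

Our inductions need a slightly larger family of measures. For $h\ge0$ and $L\subseteq[k]$ with $|L|\ge q$, let $\pi_{h,L}$ be uniform on the proper colorings of the complete $b$-ary tree of height $h$ whose root color lies in $L$. In particular, $\pi=\pi_{H,[k]}$. One can sample $\pi_{h,L}$ from the top down. The root color is uniform in $L$, and every other vertex independently picks one of the $q$ colors different from that of its parent.

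Let $R$ denote the color of the root, and $Y$ the coloring of all the other vertices.

\begin{observation}\label{obs:sub}
Let $\Phi$ be $\Var$ or $\Ent$, and let $h\ge1$. Suppose that every measure $\pi_{h-1,L}$ satisfies $\Phi f\le M\sum_v\E\Phi_vf$ for all $f$. Then every measure $\pi_{h,L}$ satisfies
\[
\E\Phi(f\mid R)\le M\sum_{v\ne r}\E\Phi_vf.
\]
\end{observation}

\begin{proof}
Given $R=c$, the $b$ subtrees below the root are independent, each with law $\pi_{h-1,[k]\setminus\{c\}}$. Tensorize over the subtrees, apply the hypothesis in each subtree with the others held fixed, and average.
\end{proof}

\section{Upper bound on the relaxation time: Proof of Theorem~\ref{thm:general}(a)}

The following lemma takes the place of all the coupling arguments.

\begin{lemma}\label{lem:root}
Under $\pi_{h,L}$ with $h\ge1$, every function $f$ satisfies
\[
\Var f\le K\bigl(\E\Var(f\mid R)+\E\Var(f\mid Y)\bigr).
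\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
We show by induction on $h$ that every $\pi_{h,L}$ satisfies
\begin{equation}\label{eq:var}
\Var f\le K^h\sum_v\E\Var_vf.
\end{equation}
For $h=0$ this is an equality. For $h\ge1$, note that $\Var(f\mid Y)=\Var_rf$. Lemma~\ref{lem:root} and Observation~\ref{obs:sub} then give
\[
\Var f\le K\Bigl(K^{h-1}\sum_{v\ne r}\E\Var_vf+\E\Var_rf\Bigr),
\]
which implies \eqref{eq:var}. For the measure $\pi$, \eqref{eq:var} says that $\Var f\le nK^H\mathcal D(f)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:root}]
Let $m=|L|$, and let $A$ be the set of colors in $L$ that appear on no child of the root. Given $Y$, the color $R$ is uniform in $A$. Let $R'$ be a second uniform element of $A$, independent of $R$ given $Y$. By symmetry, $s=\Pr[R'=c'\mid R=c]$ is the same for all distinct $c,c'\in L$.

Given $R=c$, the event $c'\in A$ has probability $p$. Conditional on this event as well, the colors of the children are independent and uniform in $[k]\setminus\{c,c'\}$. Each color in $L\setminus\{c,c'\}$ then belongs to $A$ with probability $(1-\frac1{k-2})^b\le p$, so $|A|$ has conditional mean at most $2+mp$. By Jensen's inequality,
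\[
ms=mp\,\E\Bigl[\frac1{|A|}\Bigm|R=c,\ c'\in A\Bigr]\ge\frac{mp}{2+mp}\ge\frac{qp}{2+qp}=\frac2K.
\]
Let $g$ be a function of $R$ with mean zero. Since $\sum_{c\in L}g(c)=0$, we have $\E[g(R')\mid R]=(1-ms)g(R)$. With $\rho=1-1/K$ and norms in $L^2(\pi_{h,L})$, it follows that
\begin{equation}\label{eq:corr}
\|\E[g\mid Y]\|^2=\E[g(R)g(R')]=(1-ms)\|g\|^2\le\rho^2\|g\|^2.
\end{equation}

Now assume, as we may, that $\E f=0$. Put $g=\E[f\mid R]$, $w=\E[f\mid Y]$ and $N=\|g\|^2+\|w\|^2$. By \eqref{eq:corr},
\[
2\langle g,w\rangle=2\langle\E[g\mid Y],w\rangle\le2\rho\|g\|\|w\|\le\rho N.
\]
Hence $N=\langle f,g+w\rangle\le\|f\|\sqrt{(1+\rho)N}$, that is, $N\le(1+\rho)\|f\|^2$. We conclude that
\[
\E\Var(f\mid R)+\E\Var(f\mid Y)=2\|f\|^2-N\ge(1-\rho)\|f\|^2=\frac{\Var f}{K}.\qedhere
\]
\end{proof}

\section{Upper bound on the mixing time: Proof of Theorem~\ref{thm:general}(b)}

We need two well-known comparisons between entropy and variance. The second is a crude form of the log-Sobolev inequality for the complete graph~\cite{DS}.

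\begin{lemma}\label{lem:ent}
Let $f\ge0$ be a function on a finite probability space. Then $\Var\sqrt f\le\Ent f$. If $f\le k\E f$ everywhere, then also $\Ent f\le\alpha\Var\sqrt f$.
\end{lemma}

\begin{proof}
Scale so that $\E f=1$, and put $x=\sqrt f$ and $a=\E x\in[0,1]$. Then $\Var x=1-a^2$. Since $x\ln x\ge x-1$,
\[
\Ent f=2\E[x^2\ln x]\ge2(1-a)\ge1-a^2.
\]
The function $\psi(y)=2y^2\ln y-y^2+1$ has $\psi(1)=\psi'(1)=0$, and $\psi''(y)=4+4\ln y\le\alpha$ on $(0,\sqrt k\,]$. If $f\le k$, Taylor's theorem therefore gives
\[
\Ent f=\E\psi(x)\le\tfrac\alpha2\E[(x-1)^2]=\alpha(1-a)\le\alpha(1-a^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
We show by induction on $h$ that every $\pi_{h,L}$ satisfies
\begin{equation}\label{eq:ent}
\Ent f\le2\alpha K^h\sum_v\E\Ent_vf.
\end{equation}
The case $h=0$ is trivial. For $h\ge1$ let $g=\E[f\mid R]$, so that $\Ent f=\E\Ent(f\mid R)+\Ent g$. By Observation~\ref{obs:sub} and $K\ge2$, the first term is at most $\alpha K^h\sum_v\E\Ent_vf$.

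For the second term, $g\le k\E g$ because $R$ is uniform on at most $k$ values. Also $\Var\sqrt g\le\Var\sqrt f$, because $\E g=\E f$ and, by concavity, $\E\sqrt g\ge\E\sqrt f$. Lemma~\ref{lem:ent} and \eqref{eq:var} now give
\[
\Ent g\le\alpha\Var\sqrt f\le\alpha K^h\sum_v\E\Var_v\sqrt f\le\alpha K^h\sum_v\E\Ent_vf.
\]
This proves \eqref{eq:ent}.

The step from such an inequality to mixing is standard (see \cite{CMT,Chen}). Put $M=2\alpha nK^H$. For any density $f$ with respect to $\pi$, convexity of $x\ln x$, the chain rule and \eqref{eq:ent} give
\[
\Ent(Pf)\le\frac1n\sum_v\Ent(\E_vf)=\Ent f-\frac1n\sum_v\E\Ent_vf\le\Bigl(1-\frac1M\Bigr)\Ent f.
\]
The density $f$ of a point mass has entropy at most $n\ln k$, and by reversibility the density after $t$ steps is $P^tf$. For $t\ge M\ln(15n\ln k)$ its entropy is at most $1/15$. By Pinsker's inequality, the distance to $\pi$ is then at most $1/\sqrt{30}<1/(2e)$.
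\end{proof}

\section{Lower bounds for every $k$: Proof of Theorem~\ref{thm:general}(c)}

Choose $\ell=\lfloor b/2\rfloor b^{H-1}\ge n/6$ disjoint pairs $(y_i,z_i)$ of sibling leaves, and define
\[
\phi(\sigma)=\sum_{i=1}^{\ell}\bigl(\one\{\sigma(y_i)=1\}-\one\{\sigma(z_i)=1\}\bigr).
\]
In any coloring, $y_i$ and $z_i$ have the same probability of receiving color $1$ when updated. Hence $P\phi=\lambda\phi$ with $\lambda=1-1/n$, and so $\Trel\ge n$.

Start the dynamics $(X_t)$ with every $y_i$ colored $1$, all other leaves colored $2$, and the levels above them colored $3,2,3,\dots$ in turn. Then $a_t:=\E\phi(X_t)=\lambda^t\ell$, whereas $\phi$ has mean zero under $\pi$. One step changes $\phi$ by at most $1$, so the law of total variance gives
\[
\Var\phi(X_{t+1})\le1+\lambda^2\Var\phi(X_t).
\]
The variance is thus at most $1/(1-\lambda^2)\le n$ at all times, and also under $\pi$ by letting $t\to\infty$. Applying Chebyshev's inequality under both laws to the event $\{\phi>a_t/2\}$, we see that the law of $X_t$ is at distance at least $1-8n/a_t^2$ from $\pi$. If $t\le(n-1)\ln(\sqrt n/24)$, then $a_t\ge e^{-t/(n-1)}n/6\ge4\sqrt n$, and this distance is at least $1/2$. \qed

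\section{Lower bound below the threshold: Proof of Theorem~\ref{thm:general}(d)}

Assume that $k\le b$ and $bp\le1/6$. Following~\cite{GJK}, define the \emph{frozen} vertices of a coloring $\sigma$ from the bottom up. Every leaf is frozen. An internal vertex $v$ is frozen if each color other than $\sigma(v)$ appears on a frozen child of $v$.

Let $S$ be the set of colorings in which the root is frozen and has color $1$. Call a leaf $z$ \emph{critical} in $\sigma$ if no vertex $w\ne r$ on the path from $r$ to $z$ has a frozen sibling of color $\sigma(w)$.

\begin{lemma}\label{lem:exit}
If proper colorings $\sigma\in S$ and $\sigma'\notin S$ differ only at $z$, then $z$ is a critical leaf in $\sigma$.
\end{lemma}

\begin{lemma}\label{lem:prob}
Under $\pi$, conditional on the color of the root, the root is frozen with probability at least $2/3$, and each leaf is critical with probability at most $\theta^H$.
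\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}(d)]
By Lemma~\ref{lem:prob}, $\frac2{3k}\le\pi(S)\le\frac1k\le\frac13$, so $\Var\one_S\ge\frac1{3k}$. By both lemmas,
\[
\mathcal D(\one_S)=\sum_{\sigma\in S,\ \sigma'\notin S}\pi(\sigma)P(\sigma,\sigma')
\le\frac1n\sum_{\text{leaves }z}\Pr[R=1,\ z\text{ is critical}]\le\frac{\theta^H}{k}.
\]
Now take $f=\one_S$ in \eqref{eq:relmix}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exit}]
If $z$ were internal, its children would avoid both $\sigma(z)$ and $\sigma'(z)$, so $z$ would be frozen in neither coloring. The definition ignores the colors of unfrozen children, so $\sigma$ and $\sigma'$ would have the same frozen vertices with the same colors. This contradicts $\sigma'\notin S$. Thus $z$ is a leaf, and the root is frozen in $\sigma$ but not in $\sigma'$.

Let $v$ be a proper ancestor of $z$ that is frozen in $\sigma$ but not in $\sigma'$, and let $w$ be its child on the path to $z$. Some color appears on a frozen child of $v$ in $\sigma$, and on none in $\sigma'$. Only the subtree of $w$ has changed, so in $\sigma$ the vertex $w$ is the only frozen child of $v$ with that color. If $w\ne z$, then $w$ keeps its color, so it is not frozen in $\sigma'$ and the argument can be repeated with $w$ in place of $v$. Starting from $v=r$, we find that $z$ is critical.
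\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prob}]
Let $u_h$ be the probability that a vertex at height $h$ above the leaves is not frozen, given its color. By symmetry, $u_h$ does not depend on that color. We prove by induction that $u_h\le2qp$, starting from $u_0=0$.

Suppose that $u_h\le2qp$. Condition on the color of a vertex at height $h+1$, and fix a different color $c$. The subtrees of its children are independent. Hence the probability that none of $j\le b$ specified children is frozen with color $c$ equals
\begin{equation}\label{eq:miss}
\Bigl(1-\frac{1-u_h}{q}\Bigr)^j=\Bigl(1-\frac1q\Bigr)^j\Bigl(1+\frac{u_h}{q-1}\Bigr)^j\le\Bigl(1-\frac1q\Bigr)^je^{4bp},
\end{equation}
where we used $q/(q-1)\le2$. Taking $j=b$ and a union bound over $c$ gives $u_{h+1}\le qp\,e^{2/3}\le2qp$. This completes the induction, and in particular $u_H\le2bp\le1/3$.

Finally, condition on all the colors on the path from $r$ to a leaf $z$. The subtrees hanging off the path are independent. For $z$ to be critical, an event of the type in \eqref{eq:miss} with $j=b-1$ must occur at each of the $H$ levels. These events involve disjoint subtrees, and each has probability at most $\theta$.
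\end{proof}

\section{Conclusions: Fewer colors}

Theorem~\ref{thm:general} also covers the range $b/(k\ln b)>2$ considered in \cite[Theorem 2]{TVVY}. There $p<b^{-2}$, so for large $b$ part (d) applies, and $K\le5/(qp)$. Since $k\le b/3$, we have
\[
\theta\le\exp\Bigl(-\frac{b-1}{k-1}+\frac4b\Bigr)\le e^{-b/k}.
\]
Writing $a=\ln(1/p)/\ln b$ and using \eqref{eq:n}, we obtain
\[
\Omega\bigl(n^{b/(k\ln b)}\bigr)\le\Trel\le n^{\,a+1-\ln k/\ln b+O(1/\ln b)}.
\]
The same bounds hold for $\Tmix$, with an extra factor $O(\ln k\ln n)$ on the right.

The upper bounds in \cite[Theorem 2]{TVVY} are stated with $b/(k\ln b)$ in place of $a$. The two quantities differ by $O(b/(k^2\ln b))$, which the error term absorbs when $k\ge\sqrt b$. For small $k$ a correction is necessary. For example, when $k=3$ we have $\theta\le2^{2-b}$, so $\Trel\ge\frac13\,2^{(b-2)H}$. For large $b$ this exceeds $n^{b/(3\ln b)+O(1)}=e^{(b/3+O(\ln b))H}$. This issue does not affect Theorem~\ref{thm:main}.

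\end{document}
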